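\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\N{\mathcal{N}}
\def\Sob{\mathcal{S}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\one{\mathbf{1}}
\def\diff{\mathrm{Diff}}
\def\Exp{\mathrm{Exp}}
\def\<{\langle}
\def\>{\rangle}

\title{Local classification of the positive energy representations of the
stabilizer of the point at infinity in $\mathrm{Diff}(S^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_0$ be the group of orientation preserving diffeomorphisms of $S^1$ fixing the
point at infinity. We determine the restrictions to bounded intervals of all strongly
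continuous positive energy projective unitary representations of $B_0$. Either the
representation is localized at infinity, or its central charge belongs to the
Friedan--Qiu--Shenker list and it is equivalent on every bounded interval to the vacuum
representation. No vacuum vector, lowest weight or differentiability is assumed.

The same conclusion holds for a representation of the compactly supported diffeomorphisms
of the line as soon as one nonzero nonnegative vector field has a generator bounded from
below. It also holds for thermal representations.
\end{abstract}

\section{Introduction}
This paper concerns the projective unitary representations of the diffeomorphisms of the
real line under the condition of positive energy.

On the circle the corresponding theory is complete. An irreducible positive energy
representation of $\diff(S^1)$ is smooth and is determined by a central charge $c$ and a
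lowest weight $h$ \cite{Ca,NS2,Ze}. The possible values are known \cite{FQS,GKO}, and the
restriction to a proper interval depends only on $c$ \cite{BS,Ca,We2}. Every such
representation is therefore a representation of a Virasoro net.

A chiral field lives on a light ray, and its states need not extend to the circle. For this
reason Tanimoto \cite{Ta1} studied the stabilizer $B_0$ of the point at infinity. He expected
it to do for nets on $\R$ what $\diff(S^1)$ does for nets on $S^1$, and asked which positive
energy representations it has besides the restrictions examined by Weiner \cite{We1}. He found
examples which are \emph{localized at infinity}, that is, trivial on the group $\diff_c(\R)$
of compactly supported diffeomorphisms. Del Vecchio, Iovieno and Tanimoto \cite{DIT} later
obtained further examples from solitons. There are also families of ground state \cite{Ta2}
and thermal \cite{CLTW} representations of $\diff_c(\R)$.

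These later examples are built from conformal nets on $S^1$. We know of no general result in
the converse direction, not even on the possible values of $c$. The arguments for the circle
start from the rotations and the finite dimensional subgroups containing them, and these are
missing on the line; see \cite[Section 5]{Ta2}. Henriques \cite{He} formulated a related
conjecture for based loop groups. For connected manifolds of dimension at least two, Janssens
and Niestijl \cite{JN} proved that smooth positive energy representations are trivial on the
identity component of the group of compactly supported diffeomorphisms.

Here we prove the converse for the line (Theorem \ref{main}). \emph{A positive energy or
thermal representation of $\diff_c(\R)$ has central charge $c\ge1$ or $c=1-6/(p(p+1))$,
$p=2,3,\dots$, and it comes from a locally normal representation of the Virasoro net with this
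central charge.} For $B_0$, the case $c=0$ consists exactly of the representations localized
at infinity. In all other cases the representation can differ from the vacuum representation
only in its behaviour at infinity.

The proof expands a represented diffeomorphism, between vectors of bounded energy, in a series
of pointlike fields labelled by the vacuum module. The coefficients of this series do not
depend on the representation. Fields on vectors of bounded energy go back to Fredenhagen and
Hertel \cite{FrH}, and Bostelmann \cite{Bo} obtained such expansions from a phase space
condition. In our situation neither a net nor a phase space condition is given. We have to
prove that the vacuum module is unitary, that the fields of its null vectors vanish, and that
the series converges with respect to its Hilbert norm.

\subsection{Preliminaries}\label{prelim}
The line and the circle are related by $z=e^{i\theta}=(x-i)/(x+i)$, and $\tau_t(x)=x+t$.
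Inner products are linear in the second variable, and $C$ denotes varying constants. Vector
fields are written as functions, with bracket $[h,f]=hf'-h'f$ and flow $\Exp(tf)$. We write
$g^*f=(f\circ g)/g'$, $g_*=(g^{-1})^*$, and $S(g)$ for the Schwarzian derivative. Given
$c\in\R$, put
\[
\gamma=\frac{c}{24\pi},\qquad b(g,f)=\gamma\int S(g)\,g^*f\,dx,\qquad
Q(f)=\frac\gamma2\int_{f>0}\frac{f'^2}{f}\,dx .
\]
For $0\le f\in C_c^\infty(\R)$ the last integral is finite, since $f'^2\le2\|f''\|_\infty f$.
The stress-energy tensors below will satisfy
\begin{align}
U(g)^*T(f)U(g)&=T(g^*f)+b(g,f),\label{cov}\\
[T(h),T(f)]&=iT([h,f])+i\gamma\int h'''f\,dx.\label{comm}
\end{align}

For an open interval $I$, the group $\diff_c(I)$ is simple \cite{Th}. Hence it is generated by
flows and has no nontrivial character. A \emph{representation} is a strongly continuous
projective unitary representation, and $U(g)$ denotes any unitary representative. For
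$\diff_c(\R)$ we only need continuity, in the smooth topology, on the diffeomorphisms supported
in each compact interval.

A \emph{Hamiltonian} for a representation $U$ of $\diff_c(\R)$ is a self-adjoint operator $H$
such that $e^{itH}U(g)e^{-itH}=U(\tau_tg\tau_{-t})$ up to phases. We call $H$ \emph{thermal} if,
for some $\beta>0$, $e^{-\beta H}$ is the modular operator of a von Neumann algebra
$\N\supset U(\diff_c(\R))$ with respect to a cyclic and separating unit vector $\Xi$. This is
the situation in the GNS representation of a KMS state.

Let $\n$ be the span of the Virasoro generators $L_{-m}$, $m\ge1$. The universal vacuum module
of central charge $c$ is $V=\mathcal U(\n)/\mathcal U(\n)L_{-1}=\bigoplus_nV_n$, with lowest
vector $\Omega$. Its quotient by the radical of the contravariant form is
$\bar V=\bigoplus_n\bar V_n$. We call $c$ \emph{admissible} if $c\ge1$ or $c=1-6/(p(p+1))$ for
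an integer $p\ge2$. We use the following known facts.
\begin{itemize}
\item[(V1)] The form on $V$ is positive semidefinite if and only if $c$ is admissible
\cite{FQS,GKO}.
\item[(V2)] For $c\ge1$ the radical is zero. For $c=1-6/(p(p+1))$ it is generated by a singular
vector $\chi$ of weight $d=p(p-1)$, and the coefficient of $L_{-2}^{d/2}\Omega$ in $\chi$ is not
zero \cite{FF,Wa}.
\item[(V3)] For admissible $c$ we have $\|L_mv\|\le C(1+|m|)^{3/2}\|(L_0+1)v\|$ on $\bar V$.
This module integrates to the vacuum representation $U_c$ of $\diff(S^1)$, with generators
$T_c(f)$, where $T_c(iz^{m+1}\partial_z)=L_m$. The operators $U_c(g)$ and $T_c(f)$ preserve the
smooth vectors of $L_0$. For smooth vector fields $f$ on $S^1$ they satisfy \eqref{cov} if
$g\in\diff_c(\R)$, and \eqref{cov} with $b=0$ if $g$ is a M\"obius map \cite{GW,FH1}.
\item[(V4)] The Virasoro net is $\A_c(I)=U_c(\diff_c(I))''$. For bounded $I$, the vector
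$\Omega$ is cyclic and separating for $\A_c(I)$, which is a type III factor if $c>0$. The
modular operator for $I=(-1,1)$ is $\Delta=e^{-2\pi K}$, where $K=T_c((1-x^2)/2)$
\cite{BGL,Ca}. For $c=0$ we have $\bar V=\C\Omega$ and $\A_c(I)=\C$.
\end{itemize}

A representation $U$ of $\diff_c(\R)$ on $\HH$ is \emph{locally normal with central charge $c$}
if $c$ is admissible and, for each bounded open interval $I$, there is a normal unital
*-homomorphism $\rho_I:\A_c(I)\to B(\HH)$ with $U(g)=\rho_I(U_c(g))$ up to a phase for all
$g\in\diff_c(I)$.

In section \ref{differentiability} we construct the stress-energy tensor of a continuous
representation. In section \ref{energy} we derive energy bounds for it.

In section \ref{fields} we associate a field to each vector of $V$. We show that $c$ is
admissible and that the fields of null vectors vanish.

In section \ref{estimate} we compare the Hilbert norm of $\bar V$ with the size of the
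coefficients in terms of monomials. This gives the bound on the fields.

In section \ref{welding} we obtain the expansion by conformal welding, and in section
\ref{classification} we deduce the classification.

\section{Differentiability of continuous representations}\label{differentiability}
Let $U$ be a representation of $\diff_c(\R)$ and $J$ a bounded open interval. In this section
all test functions are real. The group $U(\Exp(tf))$ lifts to a unitary group $e^{itT(f)}$, and
$T(f)$ is determined up to an additive constant. Call a unit vector $\psi$ \emph{regular} if
there are $C,r$ such that, for all $f\in C_c^\infty(J)$, $\psi$ is in the domain of $T(f)$ and
the standard deviation of $T(f)$ in $\psi$ is at most $C\|f\|_{C^r}$.

The adjoint action $\varrho=\mathrm{Ad}\,U$ is a true unitary representation on the
Hilbert--Schmidt operators. Let $\delta(f)$ be the generator of $\varrho(\Exp(tf))$ and let
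$D_\psi$ be the projection onto $\C\psi$. Then $D_\psi$ is in the domain of $\delta(f)$ if and
only if $\psi$ is in that of $T(f)$, and $\|\delta(f)D_\psi\|$ is $\sqrt2$ times the standard
deviation. We also use the Trotter formula
\[
\bigl(\Exp(tf/n)\Exp(th/n)\bigr)^n\to\Exp(t(f+h)),
\]
which holds in the smooth topology, locally uniformly in $t$ \cite{NS1}.

The first lemma is a variant of Nelson's smoothing by a heat semigroup \cite{Ne}. For averaging
on diffeomorphism groups, compare \cite{Sh}.

\begin{lem}\label{regular}
Regular vectors are dense in the unit sphere.
\end{lem}
\begin{proof}
Fix a rank one projection $D_0$ and $0<\epsilon<1/9$. Let $G$ be the group of diffeomorphisms
supported in a compact interval $J_1$ whose interior contains $\bar J$. There are $k\ge2$ and
$\eta>0$ such that $\|\varrho(g)D_0-D_0\|\le\epsilon$ for $g\in G$ with
$\|g-\mathrm{id}\|_{H^k}\le\eta$. Put $\Phi(g)=\vartheta(\|g-\mathrm{id}\|^2_{H^k})$, where
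$\vartheta$ is smooth, $0\le\vartheta\le1$, $\vartheta(0)=0$ and $\vartheta=1$ on
$[\eta^2,\infty)$. Then $\|\varrho(g)D_0-D_0\|\le\epsilon+2\Phi(g)$ on $G$.

The curve $g_t=\Exp(tX)\circ g$ has $\dot g_t=X\circ g_t$ and $\ddot g_t=(XX')\circ g_t$.
Moreover $\|X\circ g\|_{H^k}\le C\|X\|_{C^k}$ whenever $\|g-\mathrm{id}\|_{H^k}\le\eta$. Hence
\begin{equation}\label{second}
|\partial_t^2\Phi(g_t)|\le C_1\|X\|^2_{C^{k+1}}
\end{equation}
for all $t$, all $g\in G$ and all $X$ supported in $J_1$. Let $e_1,e_2,\dots$ be the real
trigonometric basis on $J_1$, and let $\zeta$ be a cutoff supported in $J_1$ and equal to $1$ on
$J$. Set $X_j=\lambda j^{-k-2}\zeta e_j$, with $\lambda>0$ so small that
$C_1\sum_j\|X_j\|^2_{C^{k+1}}\le\epsilon$. For $s=2^{-N}$ define
\[
A_N=s^{-2}\sum_{j\le N}\bigl(2-\varrho(\Exp(sX_j))-\varrho(\Exp(-sX_j))\bigr),
\qquad D_N=e^{-A_N}D_0 .
\]
The operator $e^{-A_N}$ is the mean of $\varrho(g)$ over a random product $g$. The number of
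factors is Poisson distributed with mean $2N/s^2$, and each factor is chosen uniformly among
the $\Exp(\pm sX_j)$. By \eqref{second}, one factor increases the mean of $\Phi$ by at most
$s^2\epsilon/2N$. So the mean of $\Phi(g)$ is at most $\epsilon$, and
$\|D_N-D_0\|\le3\epsilon$. Also $\<D_N,A_ND_N\>\le1$, whence
$\|\varrho(\Exp(sX_j))D_N-D_N\|\le s$ for $j\le N$.

Let $D$ be a weak limit point of the $D_N$, and put
\[
\Lambda(f)=\sup_{t\ne0}\|\varrho(\Exp(tf))D-D\|/|t| .
\]
Considering dyadic $t$, we get $\Lambda(X_j)\le1$. The function $\Lambda$ is homogeneous and
lower semicontinuous, and it is subadditive by the Trotter formula. Fourier expansion writes
$f\in C_c^\infty(J)$ as $\sum a_jX_j$ with $\sum|a_j|\le C\|f\|_{C^r}$, for a fixed $r$. Thus
$\Lambda(f)\le C\|f\|_{C^r}$.

Finally let $F$ be the $3$-Lipschitz function which is $0$ below $1/3$ and $1$ above $2/3$. It
is also $3$-Lipschitz on self-adjoint operators for the Hilbert--Schmidt norm. Since $D$ is
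self-adjoint and $\|D-D_0\|\le3\epsilon$, the operator $F(D)$ is a rank one projection within
$9\epsilon$ of $D_0$, and its range is spanned by a regular vector.
\end{proof}

\begin{prp}\label{tensor}
There are $c\in\R$, a choice of the generators $T(f)$ for $f\in C_c^\infty(J)$, and a dense
subspace $\D$ of their common domain with the following properties. The space $\D$ is invariant
under $U(\diff_c(J))$ and under its commutant. For $\psi\in\D$, the map $f\mapsto T(f)\psi$ is
linear and continuous. Relation \eqref{cov} holds for $g\in\diff_c(J)$, and \eqref{comm} holds
in the sense of forms on $\D$.
\end{prp}
\begin{proof}
Fix a regular $\psi_0$ and require first $\<\psi_0,T(f)\psi_0\>=0$. Let $\D$ consist of the
vectors satisfying a bound $\|T(f)\psi\|\le C\|f\|_{C^r}$. If $\psi$ is regular, with mean
$m=\<\psi,T(f)\psi\>$, and $\psi_1\in\D$, then
\[
m\<\psi_1,\psi\>=\<T(f)\psi_1,\psi\>-\<\psi_1,(T(f)-m)\psi\>.
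\]
So a regular vector which is not orthogonal to $\D$ belongs to $\D$. As $\psi_0\in\D$, lemma
\ref{regular} shows that $\D$ is dense. Hence $\D$ consists exactly of the multiples of regular
vectors, and it has the stated invariance.

For $D=D_\psi$ with $\psi\in\D$, a telescoping sum in the Trotter formula gives
\[
\varrho(\Exp(t(f+h)))D-D=\int_0^t\varrho(\Exp(s(f+h)))(\delta(f)+\delta(h))D\,ds .
\]
Thus $\delta(f+h)D=(\delta(f)+\delta(h))D$, which means that every vector of $\D$ is an
eigenvector of $T(f+h)-T(f)-T(h)$. This operator is then a scalar, and it vanishes by the
normalization. So $T$ is linear on $\D$.

We have $U(g)^*T(f)U(g)=T(g^*f)+b_1(g,f)$ with some real number $b_1(g,f)$. For
$g_t=\Exp(th)$ and $\psi,\psi'\in\D$ this reads
\[
\<T(f)\psi',e^{itT(h)}\psi\>=\<e^{-itT(h)}\psi',(T(g_t^*f)+b_1(g_t,f))\psi\>.
\]
It follows that $b_1(g_t,f)$ has a derivative $\omega(h,f)$ at $t=0$, and that
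$[T(h),T(f)]=i(T([h,f])+\omega(h,f))$ as forms on $\D$. In particular $\omega$ is continuous,
bilinear and antisymmetric. Conjugation by $U(g)$ gives
\begin{equation}\label{transf}
\omega(g^*h,g^*f)=\omega(h,f)+b_1(g,[h,f]),
\end{equation}
and the derivative of \eqref{transf} along a flow is the cocycle identity for $\omega$.

By \cite[Lemma 4.9]{JN}, the continuous second cohomology of the compactly supported vector
fields on an open interval is spanned by the Virasoro cocycle. After adding a continuous linear
functional to $T$ we may therefore assume $\omega(h,f)=\gamma\int h'''f$. For this cocycle,
\eqref{transf} is the classical transformation law, satisfied by $b$. Finally,
$2f=[\zeta,xf]-[x\zeta,f]$ if $\zeta=1$ near the support of $f$. So every test function is a sum
of brackets, and $b_1=b$.
\end{proof}

\section{Energy inequalities}\label{energy}
Let $U$ now have a Hamiltonian $H$ which is bounded from below or thermal. We keep $J,c,T,\D$
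from proposition \ref{tensor}.

\subsection{A local lower bound}
For positive energy representations of $\diff(S^1)$ the next inequality is due to Fewster and
Hollands \cite{FH1}, following Flanagan \cite{Fl}. We use their idea of conjugating the
Hamiltonian by a diffeomorphism.

\begin{lem}\label{qei}
If $0\le h\in C_c^\infty(J)$, then $T(h)+Q(h)\ge0$.
\end{lem}
\begin{proof}
Suppose that $\zeta\in C_c^\infty(J)$ equals $1$ near the closure of an interval $I$. For small
$t$, the unitary $Z_t=e^{-itT(\zeta)}e^{itH}$ commutes with $U(\diff_c(I))$ up to phases. The
phases form a character, so they are trivial.

Choose an open interval $J'\supset\mathrm{supp}\,h$ with closure in $J$. By the observation
above and \eqref{cov}, $e^{itH}T(f)e^{-itH}=T(f(\cdot-t))$ for $f\in C_c^\infty(J')$ and small
$t$. Let $\D'$ be the space of those $\psi$ in the domain of $H$ for which $f\mapsto T(f)\psi$
is defined and linear on $C_c^\infty(J')$. It contains $\int\varphi(t)e^{itH}\psi\,dt$ for
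$\psi\in\D$ and smooth $\varphi$ supported near $0$. Hence it is dense.

In the thermal case we replace $\D'$ by $\D'\cap\N\Xi$. The smoothing preserves $\N\Xi$, so this
space is dense provided $\D\cap\N\Xi$ is dense. For $\psi\in\D$, consider the vector functionals
$\omega_\Xi,\omega_\psi$ on $\N'$. Sakai's Radon--Nikodym theorem gives $y\in\N'$,
$0\le y\le1$, with $\omega_\Xi=(\omega_\Xi+\epsilon\omega_\psi)(y\cdot y)$. Then
$\omega_{y\psi}\le\omega_\Xi/\epsilon$, so $y\psi\in\D\cap\N\Xi$. Since
$\omega_\Xi(1-y^2)\le\epsilon\|\psi\|^2$, we have $y\to1$ strongly as $\epsilon\to0$, as needed.

Let $g\in\diff_c(J')$ and let $\psi\in\D'$ be a unit vector. Take $\zeta\in C_c^\infty(J')$ as
above, with $I\supset\mathrm{supp}\,g$. Differentiating
$e^{itH}U(g)\psi=e^{itT(\zeta)}U(g)Z_t\psi$ at $t=0$, we find $U(g)\psi\in\D'$ and
\begin{equation}\label{orbit}
\<U(g)\psi,HU(g)\psi\>=\<\psi,(H+T(F-1))\psi\>+Q(F),\qquad F=1/g'.
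\end{equation}
Here we used $g^*\zeta-\zeta=F-1$ and $b(g,\zeta)=\gamma\int S(g)/g'=Q(F)$. The left side of
\eqref{orbit} has a lower bound independent of $g$. In the thermal case this follows from
Jensen's inequality: a unit vector $A\Xi$, $A\in\N$, in the domain of $H$ satisfies
\[
e^{-\beta\<A\Xi,HA\Xi\>}\le\|e^{-\beta H/2}A\Xi\|^2=\|A^*\Xi\|^2\le\|A\|^2 .
\]

Choose $k\in C_c^\infty(J')$ with support disjoint from that of $h$, such that $0\le k<1$ and
$\int k/(1-k)\ge|J|$. For each $\lambda>0$ there is $s\in[0,1]$ such that $F=1+\lambda h-sk$
satisfies $\int(1/F-1)=0$. Then $F=1/g'$ for some $g\in\diff_c(J')$. Divide \eqref{orbit} by
$\lambda$ and let $\lambda\to\infty$. We get $\<\psi,T(h)\psi\>+Q(h)\ge0$. The space $\D'$ is
dense and invariant under $e^{itT(h)}$, so it is a core for $T(h)$.
\end{proof}

\subsection{A change of the Hamiltonian}\label{change}
We now replace $H$ by a Hamiltonian which dominates the stress-energy tensor. Choose
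$0\le f_0\in C_c^\infty(J)$ and a point $x_0$ with $f_0(x_0)>0$. Then
$\sigma(x)=\Exp(xf_0)(x_0)$ maps $\R$ diffeomorphically onto a subinterval of $J$. For
$g\in\diff_c(\R)$ and $h\in C_c^\infty(\R)$ put
\[
\tilde U(g)=U(\sigma g\sigma^{-1}),\quad
\tilde T(h)=T(\sigma_*h)-\gamma\int S(\sigma)h,\quad P=T(f_0)+Q(f_0).
\]
Then $P\ge0$, and $\D$ is a core for $P$. By the chain rule for the Schwarzian,
$\tilde U$ and $\tilde T$ satisfy \eqref{cov}, hence also \eqref{comm}, and
$e^{itP}\tilde T(h)e^{-itP}=\tilde T(h(\cdot-t))$. For $h>-1$, a change of variables and an
integration by parts give
\[
Q(f_0+\sigma_*h)-Q(f_0)=Q(1+h)-\gamma\int S(\sigma)h .
\]
\emph{Until the end of section \ref{welding} we write $U,T$ for $\tilde U,\tilde T$.} Lemma
\ref{qei}, applied to $f_0+\sigma_*h$, becomes
\begin{equation}\label{E}
P+T(h)+Q(1+h)\ge0\quad\text{on }\D,\qquad h\in C_c^\infty(\R),\ h>-1 .
\end{equation}

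Let $\Sob=\bigcap_kH^k(\R,\C)$ and $\|h\|_*=\|h\|_\infty+\|h'\|_2$. Let $\Sob_+$ consist of the
functions $h=\int\hat h(p)e^{ipx}dp$ in $\Sob$ with $\hat h$ supported in $[0,\infty)$. We write
$\HH^\infty$ for the smooth vectors of $P$, $P_E$ for its spectral projection on $[0,E]$, and
$\HH_E=P_E\HH$.

\begin{prp}\label{bounds}
$T$ extends to a continuous bilinear map $\Sob\times\HH^\infty\to\HH^\infty$. With $T(1):=P$,
the following hold.
\begin{enumerate}
\item $T(\bar h)\subset T(h)^*$, and \eqref{comm} holds on $\HH^\infty$ for $h,f\in\Sob+\C$.
\item \eqref{cov} holds for $f\in\Sob$ as an identity for the form $T(f)U(g)$ on $\HH^\infty$.
\item \eqref{E} holds on $\HH^\infty$ for real $h\in\Sob$ with $h>-1$.
\item If $h\in\Sob_+$, then $T(h)$ preserves $\HH_E$ and has norm at most $C_E\|h\|_*$ there.
\end{enumerate}
\end{prp}
\begin{proof}
For real $h$, apply \eqref{E} to $\pm h/(2\|h\|_*)$. This gives
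$\pm T(h)\le\|h\|_*(2P+|\gamma|)$. So $T(h)$ extends to a translation covariant form on the
domain of $P^{1/2}$, for every $h\in\Sob$.

By covariance, for bounded intervals $A,B$ the operator $1_A(P)T(h)1_B(P)$ depends only on
$\hat h$ in a neighbourhood of the closure of $B-A$. This gives 4. For $E_j=1_{[j,j+1)}(P)$ it
also gives
\[
\|E_jT(h)E_k\|\le C_r(1+j)^{1/2}(1+k)^{1/2}(1+|j-k|)^{-r}\|h\|_{H^{r+1}} .
\]
By Schur's test, $\|(1+P)^sT(h)(1+P)^{-s-1}\|\le C_s\|h\|_{H^{s+3}}$ for $s=0,1,\dots$. As $\D$
is a core for $P$, for real $h\in C_c^\infty(\R)$ this operator is a restriction of the
self-adjoint $T(h)$. The remaining statements pass to the limit from $\D$ and $C_c^\infty(\R)$.
\end{proof}

\section{Fields on vectors of bounded energy}\label{fields}
We fix $E$ with $\HH_E\ne0$. Constants may depend on $c$ and $E$.

\subsection{Construction of the fields}
Let $u$ be holomorphic near the point $\infty$ of the Riemann sphere, and put
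$u^*(x)=\overline{u(\bar x)}$. For large $s$ we have $u(\cdot+is)\in\Sob_++\C$. Define bounded
operators on $\HH_E$ by
\[
T^+(u)=e^{-sP}T(u(\cdot+is))e^{sP},\qquad T^-(u)=T^+(u^*)^* .
\]
They do not depend on $s$, because $[P,T(h)]=iT(h')$. If $u$ extends holomorphically to the
upper half-plane with boundary value $u_+\in\Sob_++\C$, we may take $s=0$. By Cauchy's theorem
the central term in \eqref{comm} vanishes on $\Sob_++\C$. Hence
$[T^\pm(u),T^\pm(v)]=iT^\pm([u,v])$, and
\[
L_{-m}X:=T^-(ix^{1-m})X-XT^+(ix^{1-m}),\qquad m\ge1,
\]
is an action of $\n$ on $B(\HH_E)$. As $L_{-1}X=i[P,X]$ vanishes for $X=1$, there is a unique
map of $\n$-modules
\[
Y:V\to B(\HH_E),\qquad Y(\Omega)=1 .
\]
One should think of $Y(a)$ as the field of $a$ at $x=0$, compressed to $\HH_E$.

A composition of $n\ge1$ is a sequence $\mu=(\mu_1,\dots,\mu_k)$ of positive integers with sum
$n$. There are $2^{n-1}$ of them. We write $\ell(\mu)=k$ and
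$L_{-\mu}=L_{-\mu_1}\cdots L_{-\mu_k}$.

\begin{lem}\label{monomials}
The norms of the operators $L_{-m}$ on $B(\HH_E)$ are $O(m2^{-m})$. For a composition $\mu$ of
$n$ we have $\|Y(L_{-\mu}\Omega)\|\le C^nn^{\ell(\mu)-n}$.
\end{lem}
\begin{proof}
For $s\ge1$ put $\|X\|_{(s)}=\|e^{-sP}Xe^{-sP}\|$, so that
$\|X\|_{(s)}\le\|X\|\le e^{2sE}\|X\|_{(s)}$. Since $\|(x+is)^{1-m}\|_*\le2ms^{1-m}$, proposition
\ref{bounds} gives $\|L_{-m}X\|_{(s)}\le Cms^{1-m}\|X\|_{(s)}$, with $C$ independent of $s$ and
$m$. Take $s=2$ for the first claim and $s=n$ for the second.
\end{proof}

\subsection{The central charge}
Let $\p$ be the span of the functions $(x-i)^{-m}$, $m\ge1$. The Lie algebra
$\mathcal K_2=\p\oplus\p^*$ consists of the elements of the Witt algebra which vanish to third
order at infinity. It is one of the ideals studied in \cite{Ta1}. Let $\B$ be the unital
*-algebra generated by symbols $t(u)$, linear in $u\in\mathcal K_2$, subject to \eqref{comm} and
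$t(u)^*=t(u^*)$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\B=\C1\oplus\bigl(t(\p)\B+\B t(\p^*)\bigr).
\]
Let $\omega_0:\B\to\C$ be the first component. For $y>0$, the formula
$\pi_y(t(u))=T(yu(\cdot/y))$ defines a *-representation of $\B$ on $\HH^\infty$.

\begin{lem}\label{scaling}
For $B\in\B$ we have $P_E\pi_y(B)P_E=\omega_0(B)P_E+O(y^2)$ in norm as $y\to0$.
\end{lem}
\begin{proof}
For $u=(x+i)^{-m}$, the operator $\pi_y(t(u))$ preserves $\HH_E$ and acts there as
$y^{m+1}e^{yP}T^+(x^{-m})e^{-yP}=O(y^2)$. The element $B-\omega_0(B)$ is a combination of
products $B_1^*B_2$, where $B_1,B_2$ are monomials in $t(\p^*)$, not both empty.
\end{proof}

\begin{thm}\label{charge}
The central charge $c$ is admissible.
\end{thm}
\begin{proof}
By lemma \ref{scaling}, $\omega_0$ is positive. The central term in \eqref{comm} is M\"obius
invariant, so the correspondence $iz^{m+1}\partial_z\mapsto L_m$ gives an action of $\B$ on $V$
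compatible with the contravariant form. The elements of $\p^*$ are combinations of the $L_m$,
$m\ge-1$, which annihilate $\Omega$. Hence $\omega_0(B)=\<\Omega,B\Omega\>$. The Witt algebra is
the direct sum of $\p$ and the span of these $L_m$, so $\B\Omega=V$. Thus the form on $V$ is
positive semidefinite, and (V1) applies.
\end{proof}

\subsection{Null vectors}
Lemma \ref{scaling} only shows that the field of a null vector disappears in the scaling limit.
To see that it is zero, we show that the energy inequality forces a nonzero primary field to be
more singular than this allows.

\begin{thm}\label{null}
The map $Y$ vanishes on the radical of $V$.
\end{thm}
\begin{proof}
By (V2) we may assume $0\le c<1$, and it suffices to prove $Y(\chi)=0$.

We first construct the field at the point $iy$, $0<y\le1$, without the projection on the left.
Let $\mathfrak g_y$ be the Lie algebra of rational functions which are finite at $\infty$ and
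have no pole in the closed upper half-plane except at $iy$. An element with Laurent series
$u=\sum_mu_m\,i(x-iy)^{m+1}$ acts on $V$ by $L(u)=\sum_mu_mL_m$. It also acts on linear maps
$X:\HH_E\to\HH^\infty$ by $X\mapsto T(u)X-XT^+(u)$. Both actions satisfy \eqref{comm}, the first
by the residue theorem.

The functions which are regular at $iy$ annihilate $\Omega$, and they annihilate the inclusion
$\HH_E\to\HH^\infty$. The module $V$ is induced from this subalgebra, since it is free over the
enveloping algebra of the $L_{-m}$, $m\ge2$. So there is a linear map $Y_y$ on $V$, sending
$\Omega$ to the inclusion, with
\begin{equation}\label{ward}
Y_y(L(u)a)=T(u)Y_y(a)-Y_y(a)T^+(u),\qquad u\in\mathfrak g_y .
\end{equation}
Take $u=i(x-iy)^{1-m}$, $m\ge2$, and argue by induction on monomials. We find that $Y_y(a)$ maps
$\HH_E$ continuously into $\HH^\infty$, depends smoothly on $y$, and satisfies
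\begin{equation}\label{shift}
\partial_yY_y(a)=-[P,Y_y(a)],\qquad P_EY_y(a)=e^{-yP}Y(a)e^{yP}.
\end{equation}

Put $\Phi(y)=Y_y(\chi)$. We claim that
\begin{equation}\label{upper}
\|\Phi(y)\|=O(y^{1-d})\quad\text{as }y\to0 .
\end{equation}
Write $\chi$ as a homogeneous polynomial in the $L_{-m}$, $m\ge2$, applied to $\Omega$. Let
$B\in\B$ be the same polynomial in the $t(i(x-i)^{1-m})$. The algebra $\B$ acts on $V$ through
$L$, with $y=1$. For this action $B\Omega=\chi$, and $\omega_0(B^*B)$ is the coefficient of
$\Omega$ in $B^*\chi$. This vector is in the radical, so $\omega_0(B^*B)=0$. Lemma \ref{scaling}
gives $\|\pi_y(B)P_E\|=O(y)$, and $\|\pi_y(B')P_E\|=O(1)$ for every $B'\in\B$. By \eqref{ward},
$y^d\Phi(y)-\pi_y(B)P_E$ is a finite sum of operators $\pi_y(B')P_E$, each multiplied on the
right by at least one factor $y^mT^+(i(x-iy)^{1-m})=O(y^2)$. This proves \eqref{upper}.

Next fix $R>0$ and put
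\[
u=\frac{iRy}{2(x+iRy)},\qquad f=u+u^*=\frac{R^2y^2}{x^2+R^2y^2}.
\]
Apply \eqref{E} to $-tf$ and let $t\uparrow1$. As $Q(1-f)=c/(32Ry)$, we obtain
\begin{equation}\label{lorentz}
T(f)\le P+\frac{c}{32Ry}.
\end{equation}
Since $\chi$ is singular, \eqref{ward} for $u$ and for the constant function gives
\[
T(u)\Phi-\Phi T^+(u)=u(iy)[P,\Phi]-iu'(iy)d\,\Phi
=\frac{R}{2(R+1)}[P,\Phi]+\frac{Rd}{2y(R+1)^2}\Phi .
\]
The operators $P$ and $T^+(u)$ are bounded on $\HH_E$, uniformly for $y\le1$. So for a unit
vector $\psi\in\HH_E$ and $\Psi=\Phi(y)\psi$,
\[
\<\Psi,T(f)\Psi\>=\frac{R}{R+1}\<\Psi,P\Psi\>+\frac{Rd}{y(R+1)^2}\|\Psi\|^2+O(\|\Phi\|^2).
\]
Comparing with \eqref{lorentz}, we get
\[
\<\Psi,P\Psi\>\ge\frac\alpha y\|\Psi\|^2-C\|\Phi\|^2,\qquad
\alpha=\frac{Rd}{R+1}-\frac{c(R+1)}{32R}.
\]
Choose $R$ so large that $\alpha>d-1$, and put $G(y)=y^{2\alpha}\|\Phi(y)\|^2$. By \eqref{shift},
$\partial_y(y^{2\alpha}\|\Psi\|^2)\le CG(y)$, uniformly in $\psi$. By \eqref{upper}, $G(y)\to0$
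as $y\to0$. Integrating and taking the supremum over $\psi$ gives $G(y)\le C\int_0^yG$. Hence
$G=0$ by Gronwall's lemma, and $Y(\chi)=0$ by \eqref{shift}.
\end{proof}

From now on we regard $Y$ as a map on $\bar V$.

\section{An estimate in the vacuum module}\label{estimate}
Lemma \ref{monomials} controls $Y$ on monomials, but we need a bound in the Hilbert norm.
Consider a graded $\n$-module generated by a vector $v_0$ of degree $0$. For a vector $a$ of
degree $n\ge1$ put
\[
|a|=\inf\Bigl\{\sum_\mu|a_\mu|\,n^{\ell(\mu)}:\ a=\sum_\mu a_\mu L_{-\mu}v_0\Bigr\},
\]
where $\mu$ runs over the compositions of $n$. We will repeatedly use that a product of $k$
distinct positive integers is at least $k!$, and that $n^k/k!\le e^n$.

\subsection{The discrete series}
\begin{lem}\label{discrete}
If $c<1$ is admissible, then $|a|\le C^n\|a\|$ for $a\in\bar V_n$.
\end{lem}
\begin{proof}
Put $N=d/2$. The radical is an ideal of the vertex algebra $V$ \cite{FZ}, so the vertex operator
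of $\chi$ is zero on $\bar V$. This vertex operator is a combination of normally ordered products
of at most $N$ derivatives of the Virasoro field. Its weight preserving mode gives an identity
\[
\sum a_{i_1\dots i_k}L_{i_1}\cdots L_{i_k}=0\quad\text{on }\bar V,
\]
with finitely many nonzero terms on each vector. In each word, $k\le N$, the indices have sum
zero, and the indices $\le-2$ stand to the left of the others. The coefficients grow at most
polynomially in the indices. By (V2) we may assume that $L_0^N$ has coefficient $1$. If $M$ is
the largest index of a word, all its indices have modulus at most $NM$. We apply the identity to
$v\in\bar V_n$, $n\ge1$.

In a word with $M>N$, commute $L_M$ to the right end, and do the same with the commutators which
arise. Only letters of index $\ge-1$ are crossed. We get at most $2^N$ words of length at most
$N$, each ending in some $L_m$ with $M-N<m\le NM$, with coefficients polynomially bounded in $M$.
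By (V3), each of the other letters contributes a factor of at most $CM^{5/2}n$. The number of
words with given $M$ is polynomial in $M$. So the words with $M>N$ contribute a vector of norm at
most $Cn^{N-1}\sum_{m\ge1}m^r\|L_mv\|$, for some fixed $r$.

There are finitely many words with $M\le N$. By the Poincar\'e--Birkhoff--Witt theorem their sum
is a monic polynomial of degree $N$ in $L_0$, plus finitely many words of length at most $N$
ending in a positive mode. For large $n$ and a suitable $R$ we conclude that
\[
n\|v\|\le\sum_{m\ge1}R^m\|L_mv\| .
\]
After enlarging $R$ this holds for all $n\ge1$, because $\bar V$ has no singular vector of
positive weight.

By the Hahn--Banach theorem, each $a\in\bar V_n$ can then be written as $\sum_mL_{-m}a_m$ with
$\|a_m\|\le R^m\|a\|/n$. Iterating, $a=\sum a_\mu L_{-\mu}\Omega$ with
$|a_\mu|\le R^n\|a\|/\ell(\mu)!$. Hence $|a|\le(2eR)^n\|a\|$.
\end{proof}

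\subsection{The continuous series}
Write $c=1+12\kappa^2$ with $\kappa\ge0$. Let $F=\bigoplus_nF_n$ be the Fock space of the
relations $[J_m,J_k]=m\delta_{m,-k}$, with lowest vector $\one$. For $q\in\C$, set $J_0=q$ and
\[
L_m=\frac12\sum_j:\!J_jJ_{m-j}\!:+\,i\kappa(m+1)J_m .
\]
This makes $F$ a Virasoro module $F^q$ of central charge $c$ and lowest weight
$h_q=q^2/2+i\kappa q$. There is a module map $\iota:V\to F^0$ with $\iota\Omega=\one$.

For $s>0$ let $\<\cdot,\cdot\>_s$ be the inner product on $F$ with $\|\one\|_s=1$ and
$J_m^\dagger=sJ_{-m}$ for $m>0$. On $F_n$, the norms $\|\cdot\|_{1/2}$ and $\|\cdot\|_2$ differ
from $\|\cdot\|_1$ by a factor of at most $2^{n/2}$, and
$\sum_{m>0}\|J_mv\|_s^2=sn\|v\|_s^2$. Put $A=\sum_{j,k\ge1}J_{-j-k}J_jJ_k$ and
$B=\sum_{j,k\ge1}J_{-j}J_{-k}J_{j+k}$. Then $A^\dagger=sB$, and
\begin{align}
\sum_{m\ge1}L_{-m}J_m&=A+\tfrac12B+\sum_{m\ge1}(q-i\kappa(m-1))J_{-m}J_m,\label{cs1}\\
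\sum_{m\ge1}J_{-m}L_m&=\tfrac12A+B+\sum_{m\ge1}(q+i\kappa(m+1))J_{-m}J_m.\label{cs2}
\end{align}
These are operators of Calogero--Sutherland type, as in \cite{AMOS}. The cubic part of
\eqref{cs1} is symmetric for $s=1/2$, and that of \eqref{cs2} is symmetric for $s=2$.

\begin{lem}\label{fock1}
For $a\in V_n$ we have $\|\iota a\|_1\le C^nn^{n/2}\|a\|$.
\end{lem}
\begin{proof}
If $\kappa=0$, then $\iota$ is isometric. Let $\kappa>0$, $q=0$ and $v\in F_l$, $l\ge1$. The
imaginary part of the expectation of \eqref{cs2} gives
\[
2\kappa l\|v\|_2^2\le\frac12\sum_{m\ge1}|\<J_mv,L_mv\>_2|
\le\sqrt{l}\,\|v\|_2\sum_{m\ge1}\|L_mv\|_2 .
\]
So $\|v\|_2\le(\kappa\sqrt l)^{-1}\sum_m\|L_mv\|_2$. Iterating, and writing $k=\ell(\mu)$, we get
\[
\|\iota a\|_2\le\sum_\mu\frac{\kappa^{-k}}{\sqrt{k!}}\,\|L_{\mu_k}\cdots L_{\mu_1}a\| .
\]
By (V3) the last norm is at most $C^nn^k\|a\|$. Finally $n^k/\sqrt{k!}\le(en)^{n/2}$.
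\end{proof}

\begin{lem}\label{fock2}
For $a\in V_n$ we have $|a|\le C^n\|\iota a\|_1$.
\end{lem}
\begin{proof}
We construct a left inverse of $\iota$ which passes through $F^q$, where $q=-i\sqrt n$.

Let $M$ be the operator \eqref{cs1} on $F^q$. For $v\in F_l$, $l\ge1$, we have
$|\mathrm{Im}\<v,Mv\>_{1/2}|\ge l\sqrt n\,\|v\|^2_{1/2}$. So $M$ is invertible on $F_l$, and
\[
v=\sum_mL_{-m}v_m,\qquad v_m=J_mM^{-1}v,\qquad\|v_m\|_{1/2}\le\|v\|_{1/2}/\sqrt{ln}.
\]
Iterating, each $v\in F_n$ equals $\sum v_\mu L_{-\mu}\one$ with
$|v_\mu|\le\|v\|_{1/2}/\sqrt{n^kk!}$, where $k=\ell(\mu)$. Thus
\begin{equation}\label{span}
|v|\le(2\sqrt{2e})^n\|v\|_1,\qquad v\in F^q_n .
\end{equation}
We have also seen that $\one$ generates $F^q$ over $\n$. By counting dimensions, $F^q$ is a free
$\mathcal U(\n)$-module. So there is an $\n$-module map $\pi:F^q\to V$ with $\pi\one=\Omega$,
and $|\pi v|\le|v|$.

Consider the vertex operator from $F^0$ to $F^q$,
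\[
\sum_{j\in\mathbb Z}\Gamma_jw^j=
\exp\Bigl(q\sum_{m\ge1}\frac{J_{-m}}{m}w^m\Bigr)
\exp\Bigl(-q\sum_{m\ge1}\frac{J_m}{m}w^{-m}\Bigr).
\]
It is a primary field of weight $h_q$, that is,
\[
L_{-m}\Gamma_j-\Gamma_jL_{-m}=(j+m+h_q(1-m))\Gamma_{j+m}.
\]
We claim that $\pi\Gamma_j\iota=\delta_{j,0}\,\mathrm{id}$ for $j\ge0$. The case $m=1$ of the
relation gives $\Gamma_j\one=L_{-1}^j\one/j!$, so the claim holds on $\Omega$. If it holds on a
vector $a'$ for all $j\ge0$, then $\pi\Gamma_j\iota L_{-m}a'=L_{-m}\pi\Gamma_j\iota a'$, since
$j+m>0$. The claim follows by induction. In particular $|a|\le|\Gamma_0\iota a|$.

It remains to bound $\Gamma_0$ on $F_n$ in the norm $\|\cdot\|_1$. On $\bigoplus_{l\le n}F_l$
each $J_m$, $m>0$, has norm at most $\sqrt n$. So $\exp(q'\sum_m2^{-m}J_m/m)$ has norm at most
$e^n$ there if $|q'|=\sqrt n$. Hence the component of $\exp(q'\sum_mJ_m/m)$ from $F_n$ to
$F_{n-j}$ has norm at most $2^je^n$. On $F_n$, the operator $\Gamma_0$ is a sum of $n+1$ products
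of such a component and the adjoint of another. Its norm is at most $(n+1)(2e)^{2n}$, and
\eqref{span} finishes the proof.
\end{proof}

We can now bound the fields.

\begin{thm}\label{phase}
For $n\ge1$ and $a\in\bar V_n$ we have $\|Y(a)\|\le C^nn^{-n/2}\|a\|$.
\end{thm}
\begin{proof}
By lemma \ref{monomials} and theorem \ref{null}, $\|Y(a)\|\le C^nn^{-n}|a|$. By theorem
\ref{charge} and lemmas \ref{discrete}, \ref{fock1} and \ref{fock2}, $|a|\le C^nn^{n/2}\|a\|$.
\end{proof}

\section{Conformal welding}\label{welding}
Fewster and Hollands \cite{FH2} computed vacuum expectation values of $e^{iT_c(f)}$ by conformal
welding. We use the same tool to compute all matrix elements between vectors of bounded energy.

Recall the smooth welding theorem \cite{Ki}. For $g\in\diff(S^1)$ there are conformal maps
$\phi_+,\phi_-$ of the upper and lower half-planes onto the two sides of a smooth Jordan curve in
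the Riemann sphere, which extend to diffeomorphisms of the closures and satisfy
$\phi_+=\phi_-\circ g$ on the boundary. They are unique up to a common M\"obius map, and once
normalized they depend continuously on $g$ in the smooth topology.

Let $g$ and a vector field $f$ be supported in $I_0=[-r,r]$, $r<1$. Then $\phi_\pm$ glue to a
univalent function $\phi$ on the complement of $I_0$. We normalize it by $\phi(x)=x+O(1/x)$ and
put
\[
u(x)=-\frac{1}{2\pi i\,\phi'(x)}\int\frac{f(\xi)\phi_+'(\xi)^2}{\phi_+(\xi)-\phi(x)}\,d\xi .
\]
This function is holomorphic on $\C\setminus I_0$ and vanishes at $\infty$. Its boundary values
$u_\pm$ from above and below are smooth, so $u_+,\overline{u_-}\in\Sob_+$. The Plemelj formula on
the curve $\phi_+(\R)$ gives
\begin{equation}\label{RH}
f=g^*u_--u_+ .
\end{equation}

Now take real $f_1,\dots,f_k$ supported in $I_0$. For $t\in[j-1,j]$ put
\[
W_t=e^{iT(f_1)}\cdots e^{iT(f_{j-1})}e^{i(t-j+1)T(f_j)} .
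\]
Let $g_t$ be the corresponding product of flows, and let $W_t^c$ be the same product formed with
$T_c$. Solve \eqref{RH} for $g=g_t$ and $f=f_j$, and write
\[
u(x)=\sum_{m\ge2}\lambda_m(t)x^{1-m}\quad(|x|>r),\qquad\lambda_0(t)=-ib(g_t,u_-).
\]
These coefficients are piecewise continuous in $t$, and bounded uniformly in $m$ and $t$. Define
$v^{(n)}_t\in\bar V_n$ recursively by
\begin{equation}\label{ode}
\dot v^{(n)}_t=\lambda_0(t)v^{(n)}_t+\sum_{m=2}^n\lambda_m(t)L_{-m}v_t^{(n-m)},
\qquad v^{(n)}_0=\delta_{n,0}\Omega .
\end{equation}
These vectors depend on the representation only through $c$.

\begin{lem}\label{expansion}
We have $P_EW_tP_E=\sum_nY(v_t^{(n)})$.
\end{lem}
\begin{proof}
Put $M_t=P_EW_tP_E$. By \eqref{RH} and proposition \ref{bounds}, its strong derivative is
\begin{align*}
\dot M_t&=iP_EW_t\bigl(T(g_t^*u_-)-T(u_+)\bigr)P_E\\
&=i\bigl(T^-(u)M_t-M_tT^+(u)-b(g_t,u_-)M_t\bigr)
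=\Bigl(\lambda_0+\sum_{m\ge2}\lambda_mL_{-m}\Bigr)M_t .
\end{align*}
By lemma \ref{monomials}, the norms of the $L_{-m}$ are summable. So this linear equation has a
unique solution with $M_0=1$. It is given by the Dyson series, which converges absolutely even
when expanded in monomials in the $L_{-m}$. The monomials of weight $n$ add up to
$Y(v_t^{(n)})$.
\end{proof}

We next identify $v_t^{(n)}$ in the vacuum representation, by means of the map
$A\mapsto\Delta^{1/4}A\Omega$ familiar from modular nuclearity \cite{BDL}. For
$A\in\A_c((-1,1))$,
\begin{equation}\label{quarter}
\|\Delta^{1/4}A\Omega\|^2\le\|A\Omega\|\,\|A^*\Omega\|\le\|A\|^2 .
\end{equation}
Let $\Pi_n$ be the projection onto $\bar V_n$.

\begin{lem}\label{modular}
We have $v_t^{(n)}=i^n\,\Pi_n\Delta^{1/4}W_t^c\Omega$.
\end{lem}
\begin{proof}
Both $W^c_t\Omega$ and $W_t^{c*}\Omega$ are piecewise continuously differentiable, by (V3). So
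$W_t^c\Omega$ has this property in the graph norm of $\Delta^{1/2}$. The vector field $u_+$
extends holomorphically to the disc $|z|<1$, hence $T_c(u_+)\Omega=0$. By \eqref{RH} and
\eqref{cov},
\[
\partial_tW_t^c\Omega=(iT_c(u_-)+\lambda_0)W_t^c\Omega .
\]
The unitary $e^{isK}$ implements the M\"obius map
$\nu_s(x)=\dfrac{x+\tanh(s/2)}{1+x\tanh(s/2)}$. For real $s$ and $\xi\in\bar V$ we therefore have
\begin{equation}\label{cont}
\<\xi,e^{isK}\partial_tW_t^c\Omega\>=\<(iT_c(u^s)+\lambda_0)^*\xi,e^{isK}W_t^c\Omega\>,
\qquad u^s=\nu_{-s}^*u_- .
\end{equation}
For $0<\mathrm{Im}\,s\le\pi/2$, the map $\nu_{-s}$ fixes $\pm1$, sends $(-1,1)$ into the lower
half-plane, and sends the rest of the circle into the upper half-plane. So $u^s=\nu_{-s}^*u$
defines a family of smooth vector fields on $S^1$ which is continuous on the strip
$0\le\mathrm{Im}\,s\le\pi/2$ and holomorphic in its interior. By (V3) and (V4), both sides of
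\eqref{cont} have the same properties. Hence \eqref{cont} holds at $s=i\pi/2$.

At this point $e^{isK}=\Delta^{1/4}$, and the circle coordinate of $\nu_s(x)$ is $z=-ix$. So
$\nu_s$ carries $ix^{1-m}\partial_x$ to $i^{-m}\cdot iz^{1-m}\partial_z$. The Laurent series of
$u$ converges near $|x|=1$, and therefore $iT_c(u^s)=\sum_mi^{-m}\lambda_mL_{-m}$. Now
\eqref{cont} says that the vectors $i^n\Pi_n\Delta^{1/4}W_t^c\Omega$ solve \eqref{ode}.
\end{proof}

\begin{prp}\label{normal}
There is a normal unital *-homomorphism $\rho:\A_c((-1,1))\to B(\HH)$ with
$\rho(e^{iT_c(f)})=e^{iT(f)}$ for all real $f\in C_c^\infty((-1,1))$.
\end{prp}
\begin{proof}
Let $\psi\in\HH_E$. By theorem \ref{phase}, there is a vector $\xi_\psi$ in the completion of
$\bar V$ such that $\<\xi_\psi,\eta\>=\sum_ni^n\<\psi,Y(\Pi_n\eta)\psi\>$ for all $\eta$. Put
\[
\varphi_\psi(A)=\<\xi_\psi,\Delta^{1/4}A\Omega\>,\qquad A\in\A_c((-1,1)).
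\]
Approximate $\xi_\psi$ by vectors in the domain of $\Delta^{1/4}$. By \eqref{quarter},
$\varphi_\psi$ is a norm limit of normal functionals, so it is normal. By lemmas \ref{expansion}
and \ref{modular},
\[
\varphi_\psi(W^c)=\<\psi,W\psi\>
\]
for every finite product $W$ of operators $e^{iT(f)}$, $f\in C_c^\infty((-1,1))$, and the
corresponding product $W^c$.

As $E$ varies, these vectors $\psi$ form a dense subspace. So $W^c\mapsto W$ extends linearly to
a well-defined *-homomorphism $\rho$ on a weakly dense unital *-subalgebra of $\A_c((-1,1))$.
Each $\varphi_\psi$ is positive on this subalgebra, hence everywhere by Kaplansky's theorem. Thus
$\|\varphi_\psi\|=\|\psi\|^2$ and $\rho$ is contractive. Every vector functional of $\rho$ is then
a norm limit of normal functionals, so $\rho$ extends normally.
\end{proof}

\section{The local classification}\label{classification}
We return to the original meaning of $U$.

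\begin{lem}\label{transport}
Let $U$ be a representation of $\diff_c(\R)$ and $\sigma$ an increasing diffeomorphism of $\R$
onto an open interval. Suppose that $U(\sigma g\sigma^{-1})=\rho(U_c(g))$ up to phases on
$\diff_c((-1,1))$, where $\rho$ is a normal unital *-homomorphism. Then $U$ is locally normal
with central charge $c$.
\end{lem}
\begin{proof}
Given $I$, choose $g_1,g_2\in\diff_c(\R)$ with $g_1=\sigma$ on $[-1,1]$ and $g_2(I)=(-1,1)$. Put
$\rho_I=\mathrm{Ad}\,U(g_1g_2)^*\circ\rho\circ\mathrm{Ad}\,U_c(g_2)$.
\end{proof}

\begin{thm}\label{main}
Let $U$ be a strongly continuous projective unitary representation of $\diff_c(\R)$. The
following are equivalent.
\begin{enumerate}
\item For some nonzero $f\ge0$ in $C_c^\infty(\R)$, the generator of $U(\Exp(tf))$ is bounded
from below.
\item This holds for every $f\ge0$ in $C_c^\infty(\R)$.
\item $U$ is locally normal, with central charge $c\ge1$ or $c=1-6/(p(p+1))$, $p=2,3,\dots$.
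\end{enumerate}
These conditions hold whenever $U$ has a Hamiltonian which is bounded from below or thermal.
\end{thm}
\begin{proof}
Suppose that $U$ has such a Hamiltonian. Theorem \ref{charge} and proposition \ref{normal} apply
to the representation $\tilde U$ of subsection \ref{change}. Flows generate $\diff_c((-1,1))$, so
lemma \ref{transport} gives 3.

Assume 1. Choose $x_0$ with $f(x_0)>0$ and put $\sigma(x)=\Exp(xf)(x_0)$. The generator of
$U(\Exp(tf))$ is a Hamiltonian for $g\mapsto U(\sigma g\sigma^{-1})$, and it is bounded from
below. By the first paragraph this representation is locally normal, and lemma \ref{transport}
gives 3.

Assume 3. The vacuum representation has a positive Hamiltonian, so $T_c(f)$ is bounded from below
for $f\ge0$, by lemma \ref{qei}. Normal homomorphisms preserve this property, which gives 2.
Clearly 2 implies 1.
\end{proof}

\begin{cor}\label{B0}
Let $U$ be a positive energy representation of $B_0$ on a separable Hilbert space. Then exactly
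one of the following holds.
\begin{itemize}
\item $U$ is localized at infinity.
\item There is an admissible $c>0$ such that, for every bounded open interval $I$, some unitary
$W_I$ satisfies $U(g)=W_IU_c(g)W_I^*$ up to a phase for all $g\in\diff_c(I)$.
\end{itemize}
In the second case the maps $\rho_I=\mathrm{Ad}\,W_I$ form a $B_0$-covariant representation of
the Virasoro net on $\R$. That is, $\rho_{I_2}$ extends $\rho_{I_1}$ if $I_1\subset I_2$, and
\[
\mathrm{Ad}\,U(g)\circ\rho_I=\rho_{g(I)}\circ\mathrm{Ad}\,U_c(g),\qquad g\in B_0 .
\]
\end{cor}
\begin{proof}
The generator of translations is a Hamiltonian for the restriction of $U$ to $\diff_c(\R)$, so
theorem \ref{main} applies. If $c=0$, this restriction is trivial. If $c>0$, then $\A_c(I)$ is a
type III factor, and all its nonzero normal unital representations on separable spaces are
unitarily equivalent. Two choices of $\rho_I$ differ on $U_c(\diff_c(I))$ by a character of
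$\diff_c(I)$. Hence $\rho_I$ is unique, and this implies compatibility and covariance.
\end{proof}

\begin{rmk}
Let $\mathcal M$ be a net of von Neumann algebras on $\R$ with a nontrivial representation $U$ of
$\diff_c(\R)$ such that $U(\diff_c(I))\subset\mathcal M(I)$. If $U$ has a Hamiltonian which is
bounded from below or thermal, theorem \ref{main} shows that $\mathcal M$ contains an isomorphic
copy $\rho_I(\A_c(I))$ of a Virasoro net with admissible $c>0$. This is the analogue for nets on
$\R$, hoped for in \cite{Ta1}, of the role of the Virasoro nets on $S^1$.
\end{rmk}

\begin{rmk}
The classification is local. We make no claim about half-lines, and we do not classify
representations up to global equivalence. The unitaries $W_I$ cannot in general be chosen
independently of $I$, as the representations of \cite{DIT} which do not extend to $\diff(S^1)$
show. Moreover, applying subsection \ref{change} to $U_c$, $c>0$, gives a positive energy
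representation of $\diff_c(\R)\rtimes\R$ which generates the type III factor $\A_c(\sigma(\R))$.
\end{rmk}

\end{document}
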